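\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,algorithm,algorithmic}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Finding a Nearby Singular Pencil by Randomized Divide-and-Conquer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Square matrix pencils are either regular or singular, and eigenvalues computed near a singular pencil cannot be trusted, so we would like to know how far away the nearest singular pencil is. The standard lower bound on this distance is the smallest $s$ for which the $s$-pseudospectrum covers the Riemann sphere. Existing algorithms give upper bounds, but to our knowledge no efficient one is guaranteed to find a nearby singular pencil when there is one. In this paper we prove that every $n\times n$ pencil of norm $1$ is within $O(n^{5/4}\log(2n)\sqrt s)$ of a singular pencil, and that the square root cannot be improved. We present a randomized divide-and-conquer algorithm that finds such a pencil with one eigendecomposition and $O(n^3\log n)$ further operations. The bounds extend to every normal rank, to rectangular pencils, and to matrix polynomials.
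\end{abstract}

\section{Introduction} \label{Intro}

A square pencil $L(z)=A-zB$ is \emph{singular} if its determinant vanishes identically, and \emph{regular} otherwise. A singular pencil defines an ill-posed eigenvalue problem, and a differential-algebraic equation without unique solutions. Since data are inexact, the useful question is how close a given pencil is to a singular one. For a single matrix the SVD gives the answer. For pencils the problem was studied by Byers, He and Mehrmann \cite{BHM98} in 1998, and it has resisted solution since.

We write $\br z=(1+|z|^2)^{1/2}$ and measure complex pencils in the norm
\[
\|L\|=\sup_{z\in\C}\frac{\|L(z)\|}{\br z}=\max_{|\alpha|^2+|\beta|^2=1}\|\alpha A+\beta B\|~,
\]
where norms of matrices are spectral norms. The \emph{normal rank} of $L$ is the largest rank of $L(z)$. Define
\[
d_\rho(L)=\min\{\|E\| : L+E \mbox{ has normal rank at most }\rho\}~,\qquad
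s_\rho(L)=\sup_{z\in\C}\frac{\sigma_{\rho+1}(L(z))}{\br z}~.
\]
Both are $1$-Lipschitz in $L$, and $s_\rho\le d_\rho\le\|L\|$ by Weyl's inequality. For an $n\times n$ pencil, $d_{n-1}$ is the distance to singularity. The lower bound $s_{n-1}$, which appears in \cite{BHM98}, is the smallest level at which the pseudospectrum is the whole sphere.

Two questions arise. If $L(z)$ is nearly singular for each $z$ separately, is there \emph{one} small perturbation that makes it singular for all $z$? And if so, can we find it efficiently? Compactness gives an ineffective answer to the first question, and {\L}ojasiewicz's inequality gives $d_\rho\le C_n s_\rho^{\alpha_n}$ for pencils of norm $1$. But an exponent that decays with $n$ says nothing about a large pencil at any realistic precision.

In this paper we answer both questions with an exponent independent of $n$. We prove that
\begin{equation}\label{main}
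s_\rho(L)~\le~ d_\rho(L)~\le~ C\,n^{5/4}\log(2n)\sqrt{(n-\rho)\,s_\rho(L)\,\|L\|}
\end{equation}
for every $n\times n$ pencil and every $\rho<n$ (Theorem~\ref{thm_dist}). Here and below $C$ denotes an absolute constant, which may change from line to line. We give an algorithm that attains the upper bound (Theorem~\ref{thm_alg}). We also show that no exponent larger than $1/2$ works for all $n$, even if the constant may depend arbitrarily on $n$ (Theorem~\ref{thm_low}).

Our algorithm resembles the randomized spectral divide-and-conquer method of Ballard, Demmel and Dumitriu \cite{BDD10}. That method randomizes the bases and the position of the spectrum, divides the eigenvalues into two sets, and discards the small off-diagonal block exposed by the corresponding deflating subspaces. Singular pencils are excluded there, and persistent failure to divide the spectrum is treated as a warning that one may be near \cite[Section 3.5]{BDD10}. Inequality \eqref{main} says what such a warning proves when the pseudospectrum is the whole sphere. We obtain it by dividing the eigenvalues of a random compression of $L$, so that the discarded block is rectangular.

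In more detail, there are two ingredients, a \emph{randomized arrowhead decomposition} and a \emph{splitting by volume}. The first couples each eigenvalue of the compression to the rest of the pencil through one row and one column, and the product of their norms is small. The second decides, for all eigenvalues at once, which of the two to discard. The eigenvectors may be arbitrarily ill conditioned, and their condition number appears in none of our bounds.

We note what is not proved. Our algorithm locates the distance to singularity between a number and, up to a polynomial factor, its square. It does not compute the nearest singular pencil, or approximate the distance within a factor depending only on $n$. Our perturbations are complex, and our analysis assumes exact arithmetic.

Section~\ref{rad} discusses randomized arrowhead decompositions. Section~\ref{Algs} uses them to build the algorithm, and compares it with earlier work. Section~\ref{bounds} presents lower and upper bounds on the distance. Section~\ref{poly} treats matrix polynomials, and Section~\ref{Conc} lists open problems.

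\section{Randomized Arrowhead Decompositions} \label{rad}

Let $L$ be $n\times n$ with $\|L\|\le1$, let $1\le\rho<n$, and put $r=n-\rho$. A \emph{Gaussian} matrix has independent complex normal entries of mean $0$ and variance $1$. If $G$ is an $r\times r$ Gaussian matrix, then by \cite{Edelman88}
\begin{equation}\label{edel}
P[\sigma_{\min}(G)\le t]=1-e^{-rt^2}\le rt^2~.
\end{equation}

The routine \textbf{RARROW} compresses $L$ to a random pencil of order $\rho$ and diagonalizes the compression. Line 1 serves only to make $L$ generic, and changes it by at most $\tau$ in norm. Line 2 rotates the Riemann sphere at random. It preserves $s_\rho$, $d_\rho$, and the norm of $L$ and of each of its blocks.

\begin{algorithm}[ht!]
\caption{Function \textbf{RARROW}$(A,B,\rho,\tau)$, computes a randomized arrowhead decomposition; $0<\tau\le1$.}
\label{rarrow}
\begin{algorithmic}[1]
\STATE Add to each entry of $A$ and $B$ an independent number, uniform in the disk of radius $\tau/(2n)$.
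\STATE Replace $(A,B)$ by $(\alpha A+\beta B,\,-\bar\beta A+\bar\alpha B)$, with $(\alpha,\beta)$ uniform on the unit sphere of $\C^2$.
\STATE Generate $n\times r$ Gaussian matrices $X$ and $Y$. Let $X_\perp$, $Y_\perp$ be bases of $\ker X^H$, $\ker Y^H$.
\STATE Compute the eigenvalues $\lambda_1,\ldots,\lambda_\rho$ of $X_\perp^HL(z)Y_\perp$, with its right and left eigenvectors, regarded as vectors $v_j\in\ker Y^H$ and $u_j\in\ker X^H$.
\STATE Define $\eta_j,\xi_j\in\C^r$ by $L(\lambda_j)v_j=X\eta_j$ and $u_j^HL(\lambda_j)=\xi_j^HY^H$.
\STATE Scale $v_j$ and $u_j$ (and with them $\eta_j$ and $\xi_j$) so that $u_j^HBv_j=1$ and $\|\eta_j\|=\|\xi_j\|$.
\STATE $\Gamma_\infty=(Y^HB^{-1}X)^{-1}$, \quad $V_0=B^{-1}X\Gamma_\infty$, \quad $U_0^H=\Gamma_\infty Y^HB^{-1}$.
\RETURN $V=[v_1,\ldots,v_\rho,V_0]$ and $U=[u_1,\ldots,u_\rho,U_0]$.
\end{algorithmic}
\end{algorithm}

For the rest of this section, and in Section~\ref{step}, $L=A-zB$ is the pencil produced by line 2, so $\|L\|\le2$. We write
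\[
\epsilon=s_\rho(L)~,\qquad c_j=\|\eta_j\|\,\|\xi_j\|~,\qquad A_0=U_0^HAV_0~,\qquad \Gamma(z)=\big(Y^HL(z)^{-1}X\big)^{-1}.
\]

\begin{lemma}\label{lem_arrow}
With probability $1$, \textbf{RARROW} is well defined, the $\lambda_j$ are distinct and nonzero, $U$ and $V$ are invertible, and
\begin{equation}\label{arrow}
U^HAV=\left[\begin{array}{cccc}\lambda_1&&&\xi_1^H\\&\ddots&&\vdots\\&&\lambda_\rho&\xi_\rho^H\\ \eta_1&\cdots&\eta_\rho&A_0\end{array}\right],\qquad
U^HBV=\left[\begin{array}{cc}I_\rho&0\\0&\Gamma_\infty\end{array}\right].
\end{equation}
Moreover $Y^HV=X^HU=[0~~I_r]$, and
\begin{equation}\label{pf}
\Gamma(z)=A_0-z\Gamma_\infty-\sum_{j=1}^\rho\frac{\eta_j\xi_j^H}{\lambda_j-z}~.
\end{equation}
\end{lemma}

\begin{proof}
The $\lambda_j$ are the roots of
\[
p(z)=\det\left[\begin{array}{cc}L(z)&X\\Y^H&0\end{array}\right],
\]
which has degree at most $\rho$. Consider $\det A$, $\det B$, the coefficients of $z^0$ and $z^\rho$ in $p$, the discriminant of $p$, and the resultant of $p$ and $\det L$. These are polynomials in the entries of $A$, $B$, $X$ and $Y^H$. None vanishes identically: let $X=Y$ be the last $r$ columns of $I$, let $B=I$, and let $A$ have leading block ${\rm diag}(1,\ldots,\rho)$ and generic entries elsewhere. So with probability $1$ they are all nonzero.

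Then the compression has $\rho$ distinct, finite, nonzero eigenvalues, and $Y^HB^{-1}X$ is invertible. The $v_j$ and the $u_j$ are bases of $\ker Y^H$ and $\ker X^H$, and $u_j^HBv_j\ne0$. Also $\eta_j,\xi_j\neq0$, since $\lambda_j$ is not an eigenvalue of $L$. Thus line 6 can be carried out, and it gives $u_i^HBv_j=\delta_{ij}$ and $u_i^HAv_j=\lambda_j\delta_{ij}$.

Line 7 gives
\begin{equation}\label{v0}
Y^HV_0=I~,\qquad U_0^HX=I~,\qquad BV_0=X\Gamma_\infty~,\qquad U_0^HB=\Gamma_\infty Y^H .
\end{equation}
Hence $U$ and $V$ are invertible, $Y^HV=X^HU=[0~~I_r]$, and $U^HBV$ is as stated. It follows that $u_j^HAV_0=u_j^HL(\lambda_j)V_0=\xi_j^H$, and likewise $U_0^HAv_j=\eta_j$. Finally, $Y^HL(z)^{-1}X$ is the trailing block of $(U^HL(z)V)^{-1}$. Its inverse is therefore the Schur complement \eqref{pf}.
\end{proof}

The main result of this section is that the border and the corner of \eqref{arrow} are small.

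\begin{theorem}\label{thm_arrow}
Let $M=C\,r\,\epsilon\,n^{3/2}\log^2(2n)$. With probability at least $0.9$, the following all hold:
\[
\max(\|X\|,\|Y\|)\le C\sqrt n~,\qquad \sum_{j=1}^\rho\sqrt{c_j}\le\sqrt M~,\qquad \|A_0\|+\|\Gamma_\infty\|\le M~.
\]
\end{theorem}

The proof shows that $\Gamma(z)$ is unlikely to be large at any fixed $z$, and reads off its residues from the area on which it is large. Until the end of Lemma~\ref{lem_res} we condition on lines 1 and 2, so only $X$ and $Y$ are random. Define
\[
F(z)=\epsilon^2\br z^2\big(L(z)^HL(z)+\epsilon^2\br z^2I\big)^{-1},\qquad
\tilde F(z)=\epsilon^2\br z^2\big(L(z)L(z)^H+\epsilon^2\br z^2I\big)^{-1},
\]
and let $h(z)=\sigma_r(F(z)Y)$ and $\tilde h(z)=\sigma_r(\tilde F(z)X)$. These are continuous functions of $z$.

The matrices $F(z)$ and $\tilde F(z)$ lie between $0$ and $I$. By the definition of $\epsilon$, each has at least $r$ eigenvalues that are at least $1/2$. Project $F(z)Y$ on the $r$ corresponding eigenvectors and apply \eqref{edel}. Doing the same for $\tilde F(z)X$, we obtain for each fixed $z$
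\begin{equation}\label{hsmall}
P[h(z)\le t]\le4rt^2~,\qquad P[\tilde h(z)\le t]\le4rt^2~.
\end{equation}

Now fix a point $z$ that is not an eigenvalue of $L$. Given $Y$, the matrix $Y^HL(z)^{-1}X$ is distributed as $T^{1/2}G$, where $G$ is $r\times r$ Gaussian and
\[
T=Y^H\big(L(z)^HL(z)\big)^{-1}Y~\succeq~\frac{Y^HF(z)^2Y}{\epsilon^2\br z^2}~\succeq~\frac{h(z)^2}{\epsilon^2\br z^2}\,I~.
\]
The roles of $X$ and $Y$ can be exchanged, so \eqref{edel} gives
\begin{equation}\label{gtail}
P\big[\|\Gamma(z)\|>u\br z~\big|~Y\big]\le\frac{r\epsilon^2}{u^2h(z)^2}~,\qquad
P\big[\|\Gamma(z)\|>u\br z~\big|~X\big]\le\frac{r\epsilon^2}{u^2\tilde h(z)^2}~.
\end{equation}
Either $h$ or $\tilde h$ may be tiny at some points, but they are unlikely to be tiny at the same point. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem_net}
Let $\gamma=n^{-6}/C$. With probability at least $0.98$ we have $\max(\|X\|,\|Y\|)\le C\sqrt n$, and the open set $\Omega=\{z:h(z)>\gamma\mbox{ or }\tilde h(z)>\gamma\}$ is all of $\C$.
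\end{lemma}

\begin{lemma}\label{lem_res}
With probability at least $0.99$,
\[
\sum_{j:\,\lambda_j\in\Omega}\frac{c_j^2}{\br{\lambda_j}^6}\le C\,r^2\epsilon^2\log(2n)~.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability measure on the sphere, whose density on $\C$ is $1/(\pi\br z^4)$. Put
\[
Z_u=u^2\,\mu\{z\in\Omega:\|\Gamma(z)\|>u\br z\}~.
\]
By \eqref{hsmall},
\[
\E\big[h(z)^{-2}\,1_{h(z)>\gamma}\big]\le\int_0^{\gamma^{-2}}\min(1,4r/t)\,dt\le4r\big(1+2\log(1/\gamma)\big)~,
\]
and the same holds for $\tilde h$. We use the first bound of \eqref{gtail} when $h(z)>\gamma$, and the second when $\tilde h(z)>\gamma$. Fubini's theorem then gives $\E Z_u\le8r^2\epsilon^2(1+2\log(1/\gamma))$ for every $u$.

By \eqref{pf}, $\|\Gamma(z)\|=c_j/|z-\lambda_j|+O(1)$ near $\lambda_j$. If $\lambda_j\in\Omega$, then as $u\to\infty$ the set defining $Z_u$ contains a disk about $\lambda_j$ of radius $(1-o(1))c_j/(u\br{\lambda_j})$. These disks are eventually disjoint, so
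\[
\liminf_{u\to\infty}Z_u\ge\sum_{j:\,\lambda_j\in\Omega}\frac{c_j^2}{\br{\lambda_j}^6}~.
\]
Fatou's lemma and Markov's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_arrow}]
We need two more estimates. First, take $t^2=1/(500r)$ in \eqref{hsmall}, and $z=0$, $u=500r\epsilon$ in \eqref{gtail}. This shows that $\|\Gamma(0)\|\le500r\epsilon$ with probability at least $0.99$. Since $\sigma_{\rho+1}(B)\le\epsilon$, the same argument with $B$ in place of $L(0)$ gives $\|\Gamma_\infty\|\le500r\epsilon$ with probability at least $0.99$.

Second, condition on line 1 and on $X$ and $Y$, leaving line 2 random. Line 2 moves the eigenvalues of the compression by a uniformly random rotation of the sphere. So each of the $2\rho$ numbers $\br{\lambda_j}^2$ and $\br{1/\lambda_j}^2$ is the reciprocal of a uniform variable on $[0,1]$. With probability at least $0.99$ none exceeds $200n$, and the contribution of values up to $200n$ to the mean of each is $\log(200n)$. By Markov's inequality, with probability at least $0.98$,
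\[
W:=\sum_{j}\big(\br{\lambda_j}^2+\br{1/\lambda_j}^2\big)\le Cn\log(2n)~.
\]

These events and those of Lemmas~\ref{lem_net} and~\ref{lem_res} hold together with probability at least $0.93$. When they do, $\Sigma:=\sum_jc_j^2/\br{\lambda_j}^6$ is at most $Cr^2\epsilon^2\log(2n)$. By H\"older's inequality and the identity $\br\lambda/|\lambda|=\br{1/\lambda}$,
\[
\sum_j\sqrt{c_j}\le\Sigma^{1/4}W^{3/4}~,\qquad
\sum_j\frac{c_j}{|\lambda_j|}\le\Sigma^{1/2}\Big(\sum_j\br{\lambda_j}^4\br{1/\lambda_j}^2\Big)^{1/2}\le\Sigma^{1/2}W^{3/2}~.
\]
We have $\Sigma^{1/2}W^{3/2}\le Cr\epsilon n^{3/2}\log^2(2n)$. Finally, \eqref{pf} at $z=0$ gives $\|A_0\|\le\|\Gamma(0)\|+\sum_jc_j/|\lambda_j|$.
\end{proof}

Theorem~\ref{thm_arrow} does not yet give a small perturbation of $L$. The entries of \eqref{arrow} are small in the bases $U$ and $V$, whose conditioning we do not control. The next section overcomes this.

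\section{Divide-and-Conquer for the Normal Rank} \label{Algs}

\subsection{Basic splitting algorithm}

The method is as follows:
\begin{enumerate}
\item Compute a randomized arrowhead decomposition.
\item Divide $\{1,\ldots,\rho\}$ into a set $S$, of some size $k$, and its complement $S^c$.
\item Form the subspaces
\begin{equation}\label{subsp}
\cX=\ran(V_0)+\spn\{v_j:j\in S\}~,\qquad \cZ=\ran(U_0)+\spn\{u_i:i\in S^c\}~,
\end{equation}
which have dimensions $k+r$ and $n-k$.
\item Choose unitary matrices $Q_R$, whose first $k+r$ columns span $\cX$, and $Q_L$, whose last $n-k$ columns span $\cZ$. Output
\begin{equation}\label{block}
Q_L^HLQ_R=\left[\begin{array}{cc}L_{11}&L_{12}\\E_{21}&L_{22}\end{array}\right],\qquad L_{11}\mbox{ of size }k\times(k+r)~.
\end{equation}
\end{enumerate}
If $E_{21}$ is set to zero, the first $k+r$ columns have rank at most $k$ for every $z$. The normal rank is then at most $n-r=\rho$. Thus $d_\rho(L)\le\|E_{21}\|$ for \emph{any} choice of $S$, and our task is to choose $S$ well.

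Let $w_j$ be the orthogonal projection of $v_j$ onto $\ran(V_0)^\perp$. These vectors are linearly independent. Write $W_S=\spn\{w_j:j\in S\}$, and let $\vol(S)$ be the square root of the Gram determinant of $\{w_j:j\in S\}$, with $\vol(\emptyset)=1$.

\begin{definition}
A set $S$ is \emph{admissible} if
\[
\dist(w_i,W_S)\le2\quad\mbox{for all }i\notin S~,\qquad \dist(w_j,W_{S\setminus\{j\}})\ge\tfrac12\quad\mbox{for all }j\in S~.
\]
Equivalently, adding or removing one index increases $\vol(S)$ by at most a factor of $2$.
\end{definition}

The size of $S$ is not prescribed, and the lengths of the $w_j$ matter. They are fixed by line 6 of \textbf{RARROW}.

\begin{algorithm}[ht!]
\caption{Function \textbf{RNRANK}$(A,B,\rho,\tau)$, finds a nearby pencil of normal rank at most $\rho$.}
\label{rnrank}
\begin{algorithmic}[1]
\STATE $[V,U]=$ \textbf{RARROW}$(A,B,\rho,\tau)$.
\STATE Compute $w_1,\ldots,w_\rho$, and the \textbf{QR} factorization of $[w_1,\ldots,w_\rho]$ with column pivoting.
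\STATE Let $S$ consist of the pivot columns for which $|R_{ii}|>1$.
\WHILE{adding or removing one index multiplies $\vol(S)$ by more than $2$}
\STATE Make that change to $S$.
\ENDWHILE
\STATE Compute $Q_L$ and $Q_R$ from \eqref{subsp}.
\RETURN $Q_L$, $Q_R$, $k=|S|$, and the block form \eqref{block} of the \emph{input} pencil.
\end{algorithmic}
\end{algorithm}

\subsection{Correctness of the split} \label{step}

\begin{lemma}\label{lem_split}
Let $S$ be admissible, and let $\kappa=\max(\|X\|,\|Y\|)$. For the pencil produced by line 2 of \textbf{RARROW}, the block in \eqref{block} satisfies
\[
\|E_{21}\|\le\kappa^2\big(\|A_0\|+\|\Gamma_\infty\|\big)+2\kappa\big(2+\kappa^2\|\Gamma_\infty\|\big)\sum_{j=1}^\rho\sqrt{c_j}~.
\]
\end{lemma}

\begin{proof}
Take unit vectors $x\in\cX$ and $y\in\cZ$, and expand them as
\[
x=V_0a+\sum_{j\in S}a_jv_j~,\qquad y=U_0b+\sum_{i\in S^c}b_iu_i~.
\]
By Lemma~\ref{lem_arrow}, $a=Y^Hx$ and $b=X^Hy$, so $\|a\|,\|b\|\le\kappa$.

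The projection of $x$ onto $\ran(V_0)^\perp$ is $\sum_{j\in S}a_jw_j$, and it has norm at most $1$. Hence $|a_j|\dist(w_j,W_{S\setminus\{j\}})\le1$, which gives $|a_j|\le2$.

To bound the $b_i$, let $\hat B=B-X\Gamma_\infty Y^H$. By \eqref{arrow} and \eqref{v0} we have $\hat BV_0=0$, $U_0^H\hat B=0$, and $u_i^H\hat Bv_j=\delta_{ij}$. So the functional $y^H\hat B$ vanishes on $\cX$, and takes the value $\bar b_i$ on $v_i$ for $i\in S^c$. Therefore
\[
|b_i|\le\|\hat B\|\dist(v_i,\cX)=\|\hat B\|\dist(w_i,W_S)\le2\big(2+\kappa^2\|\Gamma_\infty\|\big)~.
\]

Since $S$ and $S^c$ are disjoint, the leading diagonal blocks in \eqref{arrow} contribute nothing, and
\[
y^HBx=b^H\Gamma_\infty a~,\qquad
y^HAx=b^HA_0a+\sum_{j\in S}a_j\,b^H\eta_j+\sum_{i\in S^c}\bar b_i\,\xi_i^Ha~.
\]
Now use $\|\eta_j\|=\|\xi_j\|=\sqrt{c_j}$, and the fact that $\|E_{21}\|$ is at most the supremum of $|y^HAx|+|y^HBx|$.
\end{proof}

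\subsection{Finding the split}

A set of maximal volume is admissible, but we do not need to examine all $2^\rho$ sets.

\begin{lemma}\label{lem_search}
The loop in \textbf{RNRANK} stops at an admissible set after at most $\frac12\rho\log_2\rho$ iterations. Lines 2--7 can be carried out in $O(n^3\log n)$ operations.
\end{lemma}

\begin{proof}
With column pivoting, the $|R_{ii}|$ are nonincreasing. So the initial set $S_0$ has $\vol(S_0)=\prod_i\max(1,|R_{ii}|)$. The trailing block of $R$ that starts at position $i$ has columns of norm at most $|R_{ii}|$, so $\sigma_i(R)\le\sqrt\rho\,|R_{ii}|$. Every set $S$ therefore satisfies
\[
\vol(S)\le\prod_{i\le|S|}\sigma_i(R)\le\rho^{\rho/2}\vol(S_0)~.
\]
Each iteration more than doubles the volume, which bounds the number of iterations.

Let $\mathcal G$ be the Gram matrix of the $w_j$. We maintain the matrix obtained from $\mathcal G$ by Gauss--Jordan exchange steps on the diagonal entries indexed by $S$. Its diagonal blocks are $\mathcal G_{SS}^{-1}$ and the Schur complement of $\mathcal G_{SS}$. So its diagonal entries are $\dist(w_j,W_{S\setminus\{j\}})^{-2}$ for $j\in S$, and $\dist(w_i,W_S)^2$ for $i\notin S$. An iteration finds a diagonal entry larger than $4$ and performs one exchange step on it, in $O(\rho^2)$ operations. The remaining work is $O(n^3)$.
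\end{proof}

\subsection{Related work}

Earlier approaches fall into three groups. We describe each, and then say what we have added.

\subsubsection{Staircase algorithms}

The staircase algorithm of Van Dooren \cite{VD79} and the GUPTRI software of Demmel and K{\aa}gstr\"om \cite{DK93} find Kronecker structure through a sequence of rank decisions. Any structure they report belongs to a nearby pencil. The converse fails: errors can be amplified from one decision to the next, so a very close structure may be missed. Edelman and Ma \cite{EM00} explain such failures.

\subsubsection{Bounds and optimization methods}

Byers, He and Mehrmann \cite{BHM98} give characterizations of the distance to singularity, together with several upper and lower bounds. Low rank perturbations are studied in \cite{MMW15}. The distance is well understood for dissipative Hamiltonian pencils, whose singularity forces a common kernel \cite{MMW21}. For general pencils and matrix polynomials there are methods based on differential equations \cite{GLM17}, on structured approximation \cite{GHL17,DB23}, and on Riemannian optimization \cite{DNN24}. These solve nonconvex problems locally. We know of no bound for any of them, valid for all inputs, that compares the answer with the true distance.

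\subsubsection{Rank completion and projection}

The closest work to Section~\ref{rad} is that of Hochstenbach, Mehl and Plestenjak \cite{HMP19,HMP23}. To compute the eigenvalues of an exactly singular pencil, they complete its rank, or compress it to its normal rank, at random. They then classify the resulting eigenvalues by testing which of the two residuals, our $\eta_j$ and $\xi_j$, vanish. The conditioning of the true eigenvalues under these methods is analyzed in \cite{KP24}. When one residual of each pair vanishes exactly, our splitting is a form of the Kalman decomposition \cite{Kalman63} of a system with zero transfer function.

\subsubsection{Our algorithm}

The random compression and the two residuals are thus due to \cite{HMP23}, and the pattern of randomizing, dividing the spectrum and discarding a block also appears in \cite{BDD10}. Local maximization of volume comes from rank-revealing \textbf{QR} \cite{HP92,GE96}. Reading residues off a limiting area is the device used for eigenvalue condition numbers in \cite{BKMS21}.

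We add two things. First, Theorem~\ref{thm_arrow} bounds the products $c_j$ for an \emph{arbitrary} pencil in terms of $s_\rho$ alone, with no assumption of a gap below $\sigma_\rho(L(z))$. Second, we do not classify eigenvalues one at a time, since a residual that is small for one eigenvector need not be small on the span of several. Lemma~\ref{lem_split} shows that, after the two residuals are balanced, a single volume controls the left and the right subspace together.

\section{Bounds on the Distance} \label{bounds}

\subsection{Lower bounds}

We first show that the square root in \eqref{main} is necessary. Let $J_p$ be the nilpotent Jordan block of order $p$.

\begin{theorem}\label{thm_low}
Let $p\ge1$, $n=p+2$, and $0<\theta\le1$. The $n\times n$ pencil
\[
L(z)=\left[\begin{array}{cc}L_1(z)&0\\0&L_2(z)\end{array}\right],\qquad L_1(z)=J_p-\theta zI_p~,\qquad L_2(z)=\theta^{p/2}I_2-zJ_2~,
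\]
satisfies $1\le\|L\|\le\sqrt2$, $\;s_{n-1}(L)\le\theta^p$, and $d_{n-1}(L)\ge\theta^{(p+3)/2}/27$.
\end{theorem}

\begin{proof}
The bounds on $\|L\|$ are immediate. If $|z|\le1$, applying $L_1(z)$ to $(1,\theta z,\ldots,(\theta z)^{p-1})^T$ shows that $\sigma_{\min}(L_1(z))\le\theta^p$. If $|z|\ge1$, then $\sigma_{\min}(L_2(z))=\theta^p/\|L_2(z)\|\le\theta^p$. This bounds $s_{n-1}$.

Let $E$ be a pencil of norm $e<\theta^{(p+3)/2}/27$, partitioned like $L$. On the circle $|z|=3/\theta$ we have $\|E(z)\|\le4e/\theta\le1$ and $\sigma_{\min}(L_1(z))\ge2$. So $L_1+E_{11}$ is invertible there, with inverse of norm at most $1$. Its Schur complement in $L+E$ has the form $N(z)+D(z)$, where
\[
N=L_2+E_{22}~,\qquad \|N(z)\|\le5/\theta~,\qquad \|D(z)\|\le16e^2/\theta^2\le1~.
\]
These are $2\times2$ matrices, so on the circle
\[
|\det(N+D)-\det N|\le2\|N\|\|D\|+\|D\|^2\le176\,e^2/\theta^3<\theta^p/4~.
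\]
The mean of the polynomial $\det N$ over the circle is $\det N(0)$, and $|\det N(0)|\ge(\theta^{p/2}-e)^2\ge\theta^p/4$. Hence $\det(N+D)$ has nonzero mean, and $L+E$ is regular.
\end{proof}

Taking $\theta=1/2$ gives pencils with $s_{n-1}\le2^{-p}$ and $d_{n-1}\ge2^{-p/2}/77$. Letting $\theta\to0$ with $n$ fixed shows that an inequality $d_{n-1}\le C_ns_{n-1}^\alpha$ for pencils of norm $1$ requires $\alpha\le\frac12+\frac3{2(n-2)}$.

\subsection{Upper bounds: the algorithm}

We count exact arithmetic operations, square roots, comparisons and random samples at unit cost. The eigendecomposition in line 4 of \textbf{RARROW} is counted separately.

\begin{theorem}\label{thm_alg}
Let $L$ be $n\times n$ with $\|L\|\le1$, let $1\le\rho<n$ and $r=n-\rho$, and let $0<\tau\le1$. \textbf{RNRANK} uses one eigendecomposition of a pencil of order $\rho$ and $O(n^3\log n)$ further operations. Setting $E_{21}=0$ in its output always gives a pencil of normal rank at most $\rho$. With probability at least $0.9$,
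\[
\|E_{21}\|\le C\,n^{5/4}\log(2n)\sqrt{r\,(s_\rho(L)+\tau)}~.
\]
\end{theorem}

\begin{proof}
The cost follows from Lemma~\ref{lem_search}, and the statement on rank from \eqref{block}. The perturbed and rotated pencil has $\epsilon\le s_\rho(L)+\tau$. For this pencil, Theorem~\ref{thm_arrow} and Lemma~\ref{lem_split} give, with probability at least $0.9$,
\[
\|E_{21}\|\le CnM+C(1+nM)\sqrt{nM}~.
\]
If $nM\le1$, this is at most $C\sqrt{nM}$. If $nM>1$, the same conclusion follows from $\|E_{21}\|\le2$. By the definition of $M$,
\[
\sqrt{nM}=Cn^{5/4}\log(2n)\sqrt{r\epsilon}~.
\]
Returning to the input pencil changes $\|E_{21}\|$ by at most $\tau\le\sqrt\tau$.
\end{proof}

The algorithm does not need to know $s_\rho$ or $d_\rho$, and its cost does not depend on them. Since $E_{21}$ is computed explicitly, we may repeat the algorithm $t$ times and keep the best result. This reduces the failure probability to $10^{-t}$.

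\subsection{Upper bounds: general pencils}

\begin{theorem}\label{thm_dist}
Let $L$ be an $m_1\times m_2$ pencil, let $n=\max(m_1,m_2)$, and let $0\le\rho<\min(m_1,m_2)$. Then \eqref{main} holds.
\end{theorem}

\begin{proof}
If $\rho=0$, then $s_0=d_0=\|L\|$. Otherwise scale $L$ to norm $1$ and pad it with zeros to size $n\times n$, which changes neither $\|L\|$ nor $s_\rho(L)$. By Theorem~\ref{thm_alg}, the padded pencil is within $Cn^{5/4}\log(2n)\sqrt{r(s_\rho+\tau)}$ of one of normal rank at most $\rho$. Deleting the added rows or columns increases neither the rank nor the distance. Now let $\tau\to0$.
\end{proof}

\section{Matrix Polynomials} \label{poly}

Let $P(z)=\sum_{i=0}^kP_iz^i$ be an $n\times n$ matrix polynomial with $k\ge2$, and let $\omega_k(z)=(\sum_{i=0}^k|z|^{2i})^{1/2}$. We define $\|P\|$, $s_\rho(P)$ and $d_\rho(P)$ as for pencils, with $\omega_k(z)$ in place of $\br z$ and with perturbations of degree at most $k$. The following theorem comes from linearization. The passage from a perturbed companion pencil back to a polynomial is standard \cite{VDD83,DLPV18}, and we include it for completeness.

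\begin{theorem}\label{thm_poly}
There is an absolute constant $c$ such that, for all $0\le\rho<n$,
\[
s_\rho(P)\le d_\rho(P)\le C(kn)^c\sqrt{s_\rho(P)\,\|P\|}~.
\]
\end{theorem}

\begin{proof}
The first inequality is Weyl's. For the second, let $\|P\|=1$, so that $\|P_i\|\le\sqrt{k+1}$, and put $r=n-\rho$. Define
\[
H(z)=[\,zP_k+P_{k-1},~P_{k-2},~\ldots,~P_0\,]~,\qquad \Lambda(z)=[\,z^{k-1}I,~\ldots,~zI,~I\,]^T .
\]
Let $K(z)$ be the $(k-1)\times k$ block bidiagonal pencil with $I$ on the diagonal and $-zI$ above it. Then $H\Lambda=P$ and $K\Lambda=0$, and the companion pencil $L=[H;K]$ has norm at most $Ck$. We have
\[
\|L(z)\Lambda(z)x\|=\|P(z)x\|~,\qquad \|\Lambda(z)x\|=\omega_{k-1}(z)\|x\|~,\qquad \omega_k(z)\le\br z\,\omega_{k-1}(z)~.
\]
Hence $s_{kn-r}(L)\le s_\rho(P)$. By Theorem~\ref{thm_dist} there is a pencil $L'=[H';K']$ of normal rank at most $kn-r$ with
\[
e:=\|L'-L\|\le C(kn)^2\sqrt{k\,s_\rho(P)}~.
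\]
If $e\ge k^{-3/2}/8$, the bound $d_\rho(P)\le1$ proves the theorem, so assume otherwise.

Consider the map $\Delta\mapsto K\Delta$ from polynomials of degree at most $k-1$ to polynomials of degree at most $k$. We measure both by the spectral norm of their stacked coefficients. Let $\Delta_{i,a}$ be the coefficient of $z^a$ in block $i$. The equation $K\Delta=f$ reads
\[
\Delta_{i,a}-\Delta_{i+1,a-1}=f_{i,a}\qquad(1\le i<k,\;\;0\le a\le k)~,
\]
with $\Delta_{i,-1}=\Delta_{i,k}=0$. It decouples according to the value of $i+a$ into bidiagonal systems of at most $k-1$ equations, each solved by partial sums. So the map has a right inverse of norm at most $k$. Replacing $K$ by $K'$ changes the map by at most $2e$, so the new map has a right inverse of norm at most $2k$.

We may therefore solve $K'\Delta=-(K'-K)\Lambda$ with $\Delta$ of norm at most $4k^{3/2}e\le1/2$. Then $\Lambda'=\Lambda+\Delta$ satisfies $K'\Lambda'=0$. Also $\Lambda'(0)$ has full column rank and $K'(0)$ has full row rank. Thus $\ker K'(z)=\ran\Lambda'(z)$ for all but finitely many $z$, and at these points $P'=H'\Lambda'$ has the same nullity as $L'$, which is at least $r$. The polynomial $P'$ has degree at most $k$, and $P'-P=(H'-H)\Lambda'+H\Delta$ has norm at most $Ck^{5/2}e$.
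\end{proof}

\section{Conclusions} \label{Conc}

We have shown that a pencil which is nearly rank deficient at every point is close to a pencil which is exactly rank deficient at every point. The loss is a square root and a factor polynomial in the dimension, and the square root is unavoidable. One randomized splitting step finds the nearby pencil, provided that the eigenvalues are divided by volume rather than by a curve.

Several problems remain open. The first is to approximate the distance to singularity within a polynomial factor, or to prove that this is hard. By Theorem~\ref{thm_low}, such an algorithm would need a stronger lower bound than $s_\rho$. The second is to find the right dependence on $n$ in \eqref{main}; we do not know that any is needed. The third is to treat real and other structured perturbations. The last is a rounding error analysis of \textbf{RNRANK}, together with an implementation that can be compared with staircase and optimization methods.

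\appendix

\section{Analysis for Lemma~\ref{lem_net}} \label{app}

We use two standard facts. First, there is an absolute constant $C_0\ge1$ such that $\max(\|X\|,\|Y\|)\le C_0\sqrt n$ with probability at least $0.99$ \cite{DS01}. Second, $m$ real polynomials of degree at most $D$ in two variables take at most $C(mD)^2$ different sign patterns in $\{-,0,+\}^m$ on $\mathbb R^2$ \cite{Warren68,PR93}.

The functions $F$ and $\tilde F$ may vary very quickly when $\epsilon$ is small. Nevertheless, their values can be covered by a net whose size does not depend on $\epsilon$.

\begin{lemma}\label{lem_count}
For $0<\theta\le1$ there is a set $\mathcal N\subset\C$ of at most $Cn^6/\theta^2$ points, depending only on $L$, $\epsilon$ and $\theta$, with the following property. For every $z\in\C$ there is $z'\in\mathcal N$ such that $\|F(z)-F(z')\|\le2n\theta$ and $\|\tilde F(z)-\tilde F(z')\|\le2n\theta$.
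\end{lemma}

\begin{proof}
Let $q(z)=\det(L(z)^HL(z)+\epsilon^2\br z^2I)$. This is a positive polynomial of degree at most $2n$ in ${\rm Re}\,z$ and ${\rm Im}\,z$, and it is unchanged if $L^HL$ is replaced by $LL^H$. Let $f$ be the real or imaginary part of an entry of $F$ or $\tilde F$. There are $4n^2$ such functions. Each takes values in $[-1,1]$, and by Cramer's rule $qf$ is a polynomial of degree at most $2n$.

Consider the polynomials $q\cdot(f-t)$, for all such $f$ and all multiples $t$ of $\theta$ in $[-1,1]$. There are at most $12n^2/\theta$ of them, so they take at most $Cn^6/\theta^2$ sign patterns. Let $\mathcal N$ contain one point for each pattern that occurs. At two points with the same pattern, the values of each $f$ differ by at most $\theta$. The values of $F$, and those of $\tilde F$, then differ by at most $\sqrt2\,n\theta$ in the Frobenius norm.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_net}]
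Apply Lemma~\ref{lem_count} with $\theta=\gamma/(2C_0n^{3/2})$, so that $|\mathcal N|\le Cn^9/\gamma^2$. Suppose that $\max(\|X\|,\|Y\|)\le C_0\sqrt n$ and that some $z$ lies outside $\Omega$. Then the corresponding $z'\in\mathcal N$ has $h(z')\le2\gamma$ and $\tilde h(z')\le2\gamma$.

For fixed $z'$ these two events are independent, since the first depends on $Y$ and the second on $X$. By \eqref{hsmall}, they occur together with probability at most $(16r\gamma^2)^2$. The probability that they occur together for some $z'\in\mathcal N$ is therefore at most $Cn^{11}\gamma^2$. This is at most $0.01$ when $\gamma$ is a small enough constant multiple of $n^{-6}$.
\end{proof}

\end{document}
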